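# Strong admissibility of locally analytic representations of $p$-adic reductive groups

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Terminology, notation and conventions
1. Generators of coadmissible modules
2. Rings of distributions and their ideals
3. Ranks of coadmissible modules
4. Strongly admissible representations

Two finiteness conditions, both due to Schneider and Teitelbaum, are in common use for a locally analytic representation $V$ of a $p$-adic Lie group $G$ over a field $K$. One calls $V$ admissible if its dual is a coadmissible module over the distribution algebra of a compact open subgroup, and strongly admissible if this module is also finitely generated.

Emerton [Em, §6.1] characterised the first condition by means of analytic vectors. A locally analytic representation on an $LB$-space is admissible precisely when, for every analytic open subgroup $H$, there is a closed equivariant embedding $V_{\mathbb H-\mathrm{an}}\to\mathcal C^{\mathrm{an}}(\mathbb H,K)^n$ for some $n$. This gives one embedding for each radius of analyticity, with no relation between them and no control over $n$. Strong admissibility asks for a single closed embedding
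$$V\longrightarrow \mathcal C^{\mathrm{la}}(H,K)^n,$$
and is in general strictly stronger. Emerton also introduced a condition weaker than admissibility, called essential admissibility.

The purpose of this paper is to show that the three conditions coincide for finite length representations of reductive groups. *If $G$ is the group of points of a connected reductive group over a finite extension of $\mathbb Q_p$, then every essentially admissible locally analytic representation of $G$ of finite length is strongly admissible* (theorem 4.2.3). There is no restriction on $p$, on the reductive group, or on the infinitesimal character. By [Em, prop. 6.5.9], such a representation therefore injects continuously and equivariantly into an admissible Banach space representation of any given compact open subgroup.

We deduce this from two results that do not require finite length.

The first holds for every compact $G$. *If $V$ is admissible, and the spaces $V_{\mathbb H-\mathrm{an}}$ inject continuously and $G$-equivariantly into $\mathcal C(G,K)^n$ with $n$ independent of the radius, then $V$ has a closed embedding into $\mathcal C^{\mathrm{la}}(G,K)^{2n}$* (theorem 1.2.1).

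The second determines when such a bound exists. *Suppose that the Lie algebra $\mathfrak g$ of $G$ is semi-simple, and that the centre of its enveloping algebra acts on the admissible representation $V$ through a finite dimensional quotient. Then $V$ is strongly admissible if and only if its subspace of $\mathfrak s$-finite vectors is so, for each simple ideal $\mathfrak s$ of $\mathfrak g$* (theorem 4.1.1). In particular, suppose that $\mathfrak g$ is simple, and fix an infinitesimal character which is not that of a finite dimensional representation. For this character, the word "coadmissible" in the anti-equivalence of [Em, thm. 6.1.20] may be replaced by "finitely presented" (corollary 4.1.2).

Strong admissibility was previously known for smooth representations of finite length [ST1, §2], for the locally analytic vectors of admissible Banach space representations ([ST2, thm. 7.1], [Em, prop. 6.2.4]), and for particular constructions, such as those of Orlik and Strauch [OS]. We know of no earlier result covering all irreducible admissible representations. We do not decide whether the dual of a representation of finite length is always finitely presented.

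Here is the plan of the paper.

In section 1 we show that, over any Fréchet–Stein algebra, a coadmissible module is finitely generated as soon as its Banach components need a bounded number of generators. A theorem of Stafford reduces such a bound to a bound on ranks at prime ideals.

In section 2 we insert auxiliary Noetherian rings between consecutive Banach completions of the enveloping algebra, and show that their relevant ideals come from the enveloping algebra itself.

In section 3 we prove that the rank of a coadmissible module at a prime does not depend on the radius, unless the prime is finite dimensional along some simple factor of $\mathfrak g$.

In section 4 we prove the main theorems, and show by example that their hypotheses cannot be omitted.

## 0. Terminology, notation and conventions

**(0.1)** We fix a finite extension $L$ of $\mathbb Q_p$ and a complete discretely valued extension $K$ of $L$, with $|p|=p^{-1}$. Modules are left modules. The words "ideal" and "Noetherian", when unqualified, are meant in the two-sided sense. Irreducibility and length of representations refer to closed subrepresentations. Our notation for analytic vectors is that of [Em].

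**(0.2)** For a compact locally analytic group $H$ we write $D(H)$ for the algebra of $K$-valued locally analytic distributions on $H$, with $\delta_g\delta_h=\delta_{gh}$. It acts on the dual $V'$ of a locally analytic representation by extending the contragredient action. We use freely the theory of coadmissible modules [ST2, §§3, 6].

A finitely generated submodule of a coadmissible module is closed. Hence, if $V$ is admissible, the Hahn–Banach theorem shows that $\ell_1,\dots,\ell_n$ generate $V'$ if and only if their $H$-translates separate the points of $V$. In that case they define a closed embedding $V\to\mathcal C^{\mathrm{la}}(H,K)^n$ [Em, thm. 5.1.15].

Strong admissibility does not depend on the compact open subgroup. Among admissible representations, it passes to closed subrepresentations, to extensions, and to tensor products with finite dimensional locally analytic representations.

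**(0.3)** Admissibility and strong admissibility are unaffected if we regard a locally $L$-analytic group as locally $\mathbb Q_p$-analytic, since the one distribution algebra is a quotient of the other by a closed ideal [ST2, prop. 3.7, lem. 3.8]. They are also unaffected by a finite extension $K'$ of $K$. Such an extension preserves finite length, since over $K$ the representation $K'\otimes_KV$ is a finite sum of copies of $V$.

**(0.4)** Given a homomorphism from a ring $R$ to a simple Artinian ring $F$, and a finitely generated $R$-module $N$, put
$$\rho_F(N)=\operatorname{length}(F\otimes_RN)/\operatorname{length}(F).$$
This number equals $b/a$ exactly when $(F\otimes_RN)^a\cong F^b$. It is therefore unchanged if we compose with a homomorphism from $F$ to another simple Artinian ring.

If $R$ is Noetherian and $P$ is a prime ideal, we write $\rho_P$ for $\rho_F$, where $F$ is the Goldie quotient ring of $R/P$. We will use the following form of Stafford's noncommutative Forster–Swan theorem ([Sf]; see also [Co]).

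*Let $R$ be Noetherian of Krull dimension at most $\delta$, let $N$ be a finitely generated $R$-module, and let $m\ge1$ be an integer. If $\rho_P(N)\le m$ for all primes $P$, then $N$ is generated by $m+\delta$ elements.*

## 1. Generators of coadmissible modules

**(1.1)** In this subsection $A=\varprojlim A_k$ is an arbitrary Fréchet–Stein algebra.

**Theorem 1.1.1.** *Let $M=\varprojlim M_k$ be a coadmissible $A$-module. If every $M_k$ is generated over $A_k$ by $n$ elements, then $M$ is generated over $A$ by $2n$ elements.*

*Proof.* Let $E_k\subset \mathrm{GL}_{2n}(A_k)$ be the group generated by the elementary matrices. It acts on $M_k^{2n}$ and preserves the set $\Omega_k$ of generating tuples. This set is open, by the open mapping theorem.

If $x,y\in M_k^n$ are both generating tuples, then each of the moves
$$(x,0)\mapsto(x,y)\mapsto(y,y)\mapsto(y,0)$$
is effected by an element of $E_k$. Thus all the tuples $(x,0)$ with $x$ generating lie in a single $E_k$-orbit $X_k\subset\Omega_k$. It follows that the transition map carries $X_{k+1}$ into $X_k$. Its image is dense in $X_k$, because $A_{k+1}$ has dense image in $A_k$, and so every product of elementary matrices over $A_k$ is a limit of such products over $A_{k+1}$.

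Choose norms on the $M_k$ for which the transition maps have norm at most one. We may then choose inductively $\xi_k\in X_k$, and numbers $\varepsilon_k>0$ decreasing to zero, such that the closed ball of radius $\varepsilon_k$ about $\xi_k$ lies in $\Omega_k$ and contains the image of $\xi_{k+1}$.

For fixed $k$, the images of the $\xi_l$ with $l\geq k$ converge to a point of this ball. The limits define an element $\xi\in M^{2n}$ that generates every $M_k$. The cokernel of the corresponding map $A^{2n}\to M$ is a coadmissible module all of whose components vanish, and so it is zero. ∎

For coherent sheaves on relative annuli, the equivalence of finite generation with uniform finite generation is proved in [KPX, prop. 2.1.13]. The argument above combines the familiar manipulation behind Whitehead's lemma with a Mittag-Leffler approximation.

**(1.2)** We now translate this result into the language of analytic vectors.

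**Theorem 1.2.1.** *Let $V$ be an admissible representation of a compact locally $L$-analytic group $G$. Suppose that, for a cofinal sequence of analytic open subgroups $H$ with $\mathbb H$ normalised by $G$, there is a continuous $G$-equivariant injection $V_{\mathbb H-\mathrm{an}}\to\mathcal C(G,K)^n$, with $n$ independent of $H$. Then there is a closed $G$-equivariant embedding $V\to\mathcal C^{\mathrm{la}}(G,K)^{2n}$.*

*Conversely, every strongly admissible $V$ satisfies this hypothesis for some $n$.*

*Proof.* The converse is clear. For the first assertion write $M=V'=\varprojlim M_k$, and choose a cofinal sequence of good analytic open subgroups $J_i$ with $\mathbb J_i$ normalised by $G$. The spaces $V_i=V_{\mathbb J_i^\circ-\mathrm{an}}$ are nuclear Fréchet spaces, and $M=\varprojlim (V_i)'_b$ [Em, lem. 6.1.6 and the proof of thm. 6.1.20].

Since $V_i$ is reflexive and injects into $V$, the image of $M$ in $(V_i)'_b$ is dense. So for given $k$, and $i$ large, the map from $M$ to the Banach space $M_k$ extends to a continuous equivariant map $(V_i)'_b\to M_k$ with dense image.

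Choose $H$ in the given sequence with $\mathbb H\subset\mathbb J_i^\circ$. Composing the injections $V_i\to V_{\mathbb H-\mathrm{an}}\to\mathcal C(G,K)^n$ with evaluation at the identity gives $n$ functionals whose $G$-translates separate the points of $V_i$. These translates span a dense subspace of $(V_i)'_b$. The images of the $n$ functionals thus generate a dense submodule of $M_k$, and so generate $M_k$. Now apply theorem 1.1.1 and (0.2). ∎

## 2. Rings of distributions and their ideals

**(2.1)** In this section and the next, $G$ is a locally $\mathbb Q_p$-analytic group of dimension $d$, with Lie algebra $\mathfrak g$. We write $\mathfrak g_K=K\otimes_{\mathbb Q_p}\mathfrak g$ and $U=U(\mathfrak g_K)$.

Fix an $\mathcal O_K$-lattice $\mathcal L\subset\mathfrak g_K$ with $[\mathcal L,\mathcal L]\subset p\mathcal L$. For $k\ge0$, let $\|\cdot\|_k$ be the norm on $U$ with unit ball $U(p^k\mathcal L)$, and let $U_k$ be the completion. The ordered monomials in a basis of $\mathcal L$ form an orthogonal basis of $U_k$, in which those of degree $n$ have norm $p^{kn}$. Thus $U_{k+1}\subset U_k$.

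For $k\ge1$ put $H_k=\exp(\mathfrak g\cap p^{k+3}\mathcal L)$. After multiplying $\mathcal L$ by a power of $p$, we may assume that $H:=H_1$ is a uniform open subgroup of $G$. The $H_k$ are normal in $H$. The adjoint action of $H$ is isometric on each $U_k$. Being given by the operators $e^{\operatorname{ad}X}$, it preserves every ideal of $U$ and fixes the centre of $U$.

By the Campbell–Hausdorff formula, $e(\exp X)=\sum X^n/n!$ defines a homomorphism $e:H_k\to U_{k+1}^\times$. We may therefore form the crossed product
$$D_k=\bigoplus_{g\in H/H_k}\delta_gU_k,$$
in which $\delta_gu\delta_g^{-1}=\operatorname{Ad}(g)u$, and $\delta_h=e(h)$ for $h\in H_k$.

The following presentation of $D(H)$ is well known (compare [Ar, §6.5]). We indicate how it follows from [Em].

**Proposition 2.1.1.** *Each $U_k$ is a Noetherian domain of Krull dimension at most $d+1$, and is flat over $U_{k+1}$ on both sides. There is a Fréchet–Stein structure $D(H)=\varprojlim D_k$.*

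*Proof.* The unit ball of $U_k$ is complete for the filtration by powers of a uniformiser, and the associated graded ring is a polynomial ring in $d+1$ variables. So $U_k$ is a Noetherian domain of Krull dimension at most $d+1$.

For flatness on one side, apply [Em, prop. 5.3.10] with $A=U(p^{k+1}\mathcal L)$ and $B=U(p^k\mathcal L)$, taking $F_i$ to be the $A$-span of the elements of $B$ of degree at most $i$. The antipode gives flatness on the other side.

It follows that $D_k$ is Noetherian, and flat over $U_{k+1}$. Averaging over $H/H_{k+1}$ shows that any $D_{k+1}$-module is a summand of the module induced from its restriction to $U_{k+1}$. Hence $D_k$ is flat over $D_{k+1}$.

Finally, the proof of [Em, prop. 5.3.1] describes $D(H)$ as the limit of the analogous crossed products formed with the rings $\mathcal D^{\mathrm{an}}(\mathbb J^\circ,K)$, for shrinking good analytic open subgroups $J$. The series expansions of [Em, §5.2] show that these rings and the $U_k$ form equivalent projective systems. ∎

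**(2.2)** Our estimates in (2.3) will lose some radius of convergence. To absorb the loss, we use a localisation of the kind familiar from the theory of Zariskian filtrations [LV]. Let
$$\Sigma_k=\{s\in U_{k+1}:\|s-1\|_k<1\}.$$
This is a multiplicative set whose elements are units in $U_k$.

**Lemma 2.2.1.** *The set $\Sigma_k$ is a left and right Ore set in $U_{k+1}$. The ring $\mathcal U_k=\Sigma_k^{-1}U_{k+1}\subset U_k$ is Noetherian, of Krull dimension at most $d+1$, and flat over $\mathcal U_{k+1}$ on both sides. Its one-sided ideals are closed in $\mathcal U_k$ for the norm $\|\cdot\|_k$.*

*Proof.* If $\mathfrak b$ is a left ideal of $U_{k+1}$, then $U_k\mathfrak b$ is its closure in $U_k$. So $U_k\mathfrak b=U_k$ if and only if $\mathfrak b$ meets $\Sigma_k$.

Given $s\in\Sigma_k$ and $a\in U_{k+1}$, let $\mathfrak b=\{b:ba\in U_{k+1}s\}$. Then $U_{k+1}/\mathfrak b$ embeds in $U_{k+1}/U_{k+1}s$, and flatness gives $U_k\mathfrak b=U_k$. Thus $\mathfrak b$ meets $\Sigma_k$, which is the left Ore condition. The right one is proved symmetrically.

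Localisation preserves the Noetherian property and does not increase Krull dimension, and both maps $\mathcal U_{k+1}\to U_{k+1}\to\mathcal U_k$ are flat.

The first paragraph shows that no proper left ideal of $\mathcal U_k$ generates $U_k$. Hence $U_k$ is faithfully flat over $\mathcal U_k$. Every left ideal $\mathfrak b$ of $\mathcal U_k$ therefore equals $\mathcal U_k\cap U_k\mathfrak b$, and so is closed. The same holds on the right. ∎

Since $U$ is dense in $\mathcal U_k$, a left ideal of $\mathcal U_k$ that is stable under right multiplication by $U$ is two-sided. Likewise, for an ideal $J$ of $U$, both $\mathcal U_kJ$ and $J\mathcal U_k$ equal the closure of $J$ in $\mathcal U_k$.

For $k\ge1$ we put
$$\mathcal D_k=\bigoplus_{g\in H/H_k}\delta_g\,\mathcal U_k\subset D_k.$$
This ring is Noetherian of Krull dimension at most $d+1$, and the map $D_{k+1}\to D_k$ factors through it. Note that $\mathcal D_1=\mathcal U_1$.

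For a coadmissible $D(H)$-module $M=\varprojlim M_k$ we write $\mathcal M_k=\mathcal D_k\otimes_{D_{k+1}}M_{k+1}$. This is a finitely generated $\mathcal D_k$-module, and $M_k=D_k\otimes_{\mathcal D_k}\mathcal M_k$.

**(2.3)** From now until the end of section 3 we assume that $\mathfrak g_K=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$ is split semi-simple, and that $\mathcal L$ is $p^a$ times the span of a Chevalley basis, for some $a\ge1$. For a positive root $\alpha$, let $e_\alpha,h_\alpha,f_\alpha$ be the corresponding $\mathfrak{sl}_2$-triple, and let $t_\alpha\ge1$ be the value on $h_\alpha$ of half the sum of the positive roots.

We write $\mathfrak Z$ for the centre of $U$. The letter $W$ runs over the finite dimensional simple $\mathfrak g_K$-modules. If $E$ is a locally finite $\mathfrak g_K$-module, we denote its isotypic projections by $\pi_W:E\to E[W]$. We apply this to $U$ with the adjoint action.

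Call a lattice in a finite dimensional module admissible if it is the sum of its weight components and is stable under all $e_\alpha^j/j!$ and $f_\alpha^j/j!$. Such lattices exist in every finite dimensional module. They are preserved by tensor products, duals and equivariant images.

**Lemma 2.3.1.** *Let $E$ be a finite dimensional $\mathfrak g_K$-module, normed by an admissible lattice. Suppose that $-n\le\mu(h_\alpha)\le n$ for all weights $\mu$ of $E$ and all $\alpha$. Then every $\pi_W$ has norm at most $c(n)=\prod_{\alpha>0}(t_\alpha+n)$.*

*Proof.* We may assume that $W$ occurs in $E$. Let $w_i$ be a basis of an admissible lattice in $W$, with dual basis $w_i^*$. Let $R$ be the equivariant projection of $E\otimes W^*=\operatorname{Hom}(W,E)$ onto its invariants. Then
$$\pi_W(x)=\dim W\cdot\sum_iR(x\otimes w_i^*)(w_i),$$
as one checks by Schur's lemma when $E$ is simple. So it suffices to bound $R$, and we need only do so on the zero weight space.

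On that space $R$ is the extremal projector. The formula of Asherova, Smirnov and Tolstoy ([AST]; see also [KO, §2.3]) expresses it as the product, in a normal ordering of the positive roots, of the operators
$$\sum_{j\ge0}\frac{(-1)^j}{j!}f_\alpha^je_\alpha^j\prod_{i=1}^j(h_\alpha+t_\alpha+i)^{-1}.$$
On the zero weight space of $E\otimes W^*$ this operator equals
$$\sum_{j=0}^{n}(-1)^j\binom{t_\alpha+j}{j}^{-1}\frac{f_\alpha^j}{j!}\,\frac{e_\alpha^j}{j!}.$$
The largest power of $p$ dividing $\binom mj$ is at most $m$, so its norm is at most $t_\alpha+n$. ∎

**Proposition 2.3.2.** *For $k\geq 0$, each $\pi_W$ extends to a continuous $\mathfrak g_K$-equivariant map $U_{k+1}\to U_k$. For $x\in U_{k+1}$ the following hold.*

*(i) $x=\sum_W\pi_W(x)$ in $U_k$.*

*(ii) $\pi_W(x)$ lies in the closure of $\operatorname{ad}(U)x$ in $U_k$.*

*(iii) $\pi_W(x)\in U[W]+U_k\mathfrak m$ for every ideal $\mathfrak m$ of finite codimension in $\mathfrak Z$.*

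*Proof.* Write $x=\sum_nx_n$, where $x_n$ collects the ordered monomials of degree $n$. Then $\|x_n\|_k\le p^{-n}\|x\|_{k+1}$. In the space of elements of $U$ of degree at most $n$, the unit ball is an admissible lattice, and the weights satisfy $-3n\le\mu(h_\alpha)\le3n$. Lemma 2.3.1 gives
$$\|\pi_W(x_n)\|_k\le c(3n)\,p^{-n}\|x\|_{k+1}.$$
Since $c$ is a polynomial, $\pi_W$ extends continuously. Only finitely many $W$ contribute for each $n$, so the double series $\sum_{n,W}\pi_W(x_n)$ converges unconditionally. This proves (i).

For (ii), choose generators $z_1,\dots,z_r$ of $\mathfrak Z$ that act on every $W$ by integers. The resulting points $c_W\in\mathbb Z_p^r$ are distinct, by Harish-Chandra's theorem. By Mahler's theorem there are polynomials $q_j$ that are uniformly within $p^{-j}$, on $\mathbb Z_p^r$, of the characteristic function of $c_W+p^j\mathbb Z_p^r$. Then
$$\operatorname{ad}(q_j(z_1,\dots,z_r))\,x=\sum_{W'}q_j(c_{W'})\pi_{W'}(x)$$
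tends to $\pi_W(x)$.

For (iii), Kostant's theorem [Di, §§8.2–8.3] shows that $U[W]$ is finitely generated over $\mathfrak Z$. Its image in the Banach space $U_k/U_k\mathfrak m$ is therefore finite dimensional, and hence closed. ∎

**Theorem 2.3.3.** *If an ideal $I$ of $\mathcal U_k$ contains an ideal $\mathfrak m$ of finite codimension in $\mathfrak Z$, then $I=\mathcal U_k(I\cap U)$.*

*Proof.* Put $J=I\cap U$, and let bars denote closures in $U_k$. The ideal $I$ is generated by $I\cap U_{k+1}$, so consider an element $x$ of this intersection.

By proposition 2.3.2, $\pi_W(x)$ lies in $\bar I$, and is congruent modulo $U_k\mathfrak m\subset\bar J$ to some $u_W\in U$. Thus $u_W\in\bar I\cap U$, which equals $J$ by lemma 2.2.1. So every $\pi_W(x)$ lies in $\bar J$, and therefore $x\in\bar J\cap\mathcal U_k=\mathcal U_kJ$. ∎

The closest earlier result is due to Stanciu [Sc]. Using an affinoid Beilinson–Bernstein localisation, he proves a control theorem of this kind for the Banach algebras themselves, at regular infinitesimal characters.

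## 3. Ranks of coadmissible modules

**(3.1)** Fix $\lambda\in\mathfrak t^*$, and assume that $\lambda(\mathcal L\cap\mathfrak t)\subset\mathcal O_K$. Let $\mathsf L(\lambda)$ be the simple module of highest weight $\lambda$, with highest weight vector $v$. Put
$$J=\operatorname{Ann}_U\mathsf L(\lambda),\qquad B=U/J,\qquad B_k=\mathcal U_k/\mathcal U_kJ\quad(k\ge1).$$

Let $\alpha$ be a simple root, and put $f=p^af_\alpha$. For each $n\ge0$ with $f^nv\ne0$, the vector $f^nv$ spans its weight space. We let $\Phi_n(u)$ denote the coefficient of $f^nv$ in $uv$.

Order the basis of $\mathcal L$ according to the decomposition $\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$. Then $\Phi_n$ vanishes on all ordered monomials except those of the form $f^nt$, with $t$ a monomial in $\mathfrak t$, and on these its values are integral. Hence
$$|\Phi_n(u)|\le p^{-kn}\|u\|_k\qquad(k\ge0).\tag{3.1.1}$$
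Thus $\Phi_n$ extends continuously to each $U_k$, and the extension kills $U_kJ$.

**Lemma 3.1.2.** *Let $k\ge1$.*

*(i) The map $B\to B_k$ is injective, and every non-zero ideal of $B_k$ has non-zero intersection with $B$.*

*(ii) The ring $B_k$ is prime. The map $B_{k+1}\to B_k$ is injective, and takes regular elements to regular elements.*

*(iii) Every $\operatorname{ad}(\mathfrak g_K)$-finite element of $B_k$ lies in $B$.*

*Proof.* If $u\in U\setminus J$, then the simplicity of $\mathsf L(\lambda)$ gives $b,b'\in U$ with $\Phi_0(bub')\ne0$. So $B$ injects into $U_l/U_lJ$ for every $l\ge0$. Together with theorem 2.3.3, this proves (i).

As $B$ is prime, (i) shows that $B_k$ is prime. It also shows that a homomorphism out of $B_k$ is injective as soon as it is injective on $B$, and the same holds for $B_{k+1}$. Since $B_k$ is flat over $B_{k+1}$ on both sides, regular elements remain regular. This proves (ii).

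By proposition 2.3.2, each $\pi_W$ induces an equivariant map $U_k/U_kJ\to U_{k-1}/U_{k-1}J$ with image in $B[W]$. All but finitely many of these maps vanish on a given ad-finite $y\in B_k$. The image of $y$ in $U_{k-1}/U_{k-1}J$ therefore lies in $B$. Since $B_k$ injects into this ring, (iii) follows. ∎

**(3.2)** We regard all the $B_k$ as subrings of $B_1$, which also contains the units $e(g)$ for $g\in H$. For the rest of this section we impose the following condition on $J$.

$(*)$ *For every simple ideal $\mathfrak s$ of the $\mathbb Q_p$-Lie algebra $\mathfrak g$, the image of $U(\mathfrak s_K)$ in $B$ is infinite dimensional.*

Define
$$N_k=\{g\in H: e(g)I\subset B_k\text{ for some non-zero ideal }I\text{ of }B\}.$$
Conjugation by $e(g)$ preserves $B_k$ and every ideal of $B$, and $B$ is prime. It follows that $N_k$ is closed under products and under conjugation. Since it contains $H_k$, it is an open normal subgroup of $H$. Clearly $N_{k+1}\subset N_k$.

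**Proposition 3.2.1.** *For every $k$ there is an $l\ge k$ such that $N_l\subset H_k$.*

*Proof.* By compactness, it suffices to show that the closed normal subgroup $N=\bigcap_lN_l$ is trivial. Suppose it is not. As $H$ is torsion free, the Lie algebra of $N$ is a non-zero ideal of $\mathfrak g$, and so contains a simple ideal $\mathfrak s$.

There is a simple root $\alpha$ of $\mathfrak s_K$ with $f_\alpha^nv\ne0$ for all $n$. For otherwise $U(\mathfrak s_K)v$ would be finite dimensional, and $\mathsf L(\lambda)$ would be a sum of copies of it as an $\mathfrak s_K$-module, contrary to $(*)$. We form $f$ and the $\Phi_n$ with this root.

Since $\mathfrak s$ spans $\mathfrak s_K$, some $X\in\mathfrak s$ has non-zero $f$-coordinate. Multiply $X$ by a large power of $p$, so that $\exp X\in N$. The inverse function theorem, applied to the Campbell–Hausdorff series on $\mathfrak g_K$, gives a factorisation
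$$e^X=e^{Y_-}e^{Y_0}e^{Y_+}$$
in $U_1$, with $Y_\pm\in\mathfrak n^\pm$, $Y_0\in\mathfrak t$, and $Y_-+Y_0+Y_+=X+O(\|X\|^2)$. If the power of $p$ is large enough, the $f$-coordinate $y$ of $Y_-$ is thus non-zero. Because $\alpha$ is simple,
$$\Phi_n(e^X)=e^{\lambda(Y_0)}y^n/n!,\qquad\text{so that}\qquad|\Phi_n(e^X)|\ge|y|^n.$$

Now fix $l$, and choose a non-zero ideal $I$ of $B$ with $e^XI\subset B_l$. Since $\mathsf L(\lambda)$ is a faithful simple $B$-module, there is a $u\in I$ with $uv=v$. Then $\Phi_n(bu)=\Phi_n(b)$ for all $b\in U$, and by continuity for all $b\in U_1$. As $e^Xu\in B_l$, the estimate (3.1.1) gives
$$|y|^n\le|\Phi_n(e^Xu)|\le Cp^{-ln},$$
with $C$ independent of $n$. Hence $|y|\le p^{-l}$. Since $l$ was arbitrary, this contradicts $y\ne0$. ∎

**(3.3)** Let $F_k$ be the Goldie quotient ring of $B_k$, a simple Artinian ring. The next proof locates central elements of a crossed product by means of automorphisms that become inner on the quotient ring. This is a standard method; see [Pa].

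**Theorem 3.3.1.** *Assume $(*)$, and let $M$ be a coadmissible $D(H)$-module. For every $k\ge1$, and every prime $P$ of $\mathcal D_k$ with $P\cap U=J$, we have*
$$\rho_P(\mathcal M_k)=\rho_{F_1}(\mathcal M_1).$$

*Proof.* Put $R_k=\mathcal D_k/\mathcal D_kJ=\bigoplus_{g\in H/H_k}\delta_gB_k$. The set $S$ of regular elements of $B_k$ is stable under $H$. It is therefore an Ore set of regular elements in $R_k$, with localisation
$$Q_k=\bigoplus_{g\in H/H_k}\delta_gF_k.$$
By Maschke's argument $Q_k$ is semi-simple Artinian, and $Q_1=F_1$. By lemma 3.1.2 (ii), the maps $R_l\to R_k$ for $l\ge k$ extend to maps $Q_l\to Q_k$.

We first check that the map from $R_k$ to the Goldie quotient ring $F$ of $\mathcal D_k/P$ extends to $Q_k$. By theorem 2.3.3, $B_k$ injects into $\mathcal D_k/P$. The elements of $\mathcal D_k/P$ killed on the left by a member of $S$ form an ideal. If this ideal were non-zero it would contain a regular element, and then some member of $S$ would vanish in $\mathcal D_k/P$. The same argument applies on the right. So $S$ is regular in $\mathcal D_k/P$, and invertible in $F$.

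Now choose $l$ as in proposition 3.2.1. We claim that every central idempotent $\epsilon$ of $Q_l$ maps to $0$ or $1$ in $Q_k$.

Let $x=\delta_gq$, with $q\in F_l$, be a non-zero component of $\epsilon$. It commutes with $F_l$. Thus $qF_l$ is a non-zero ideal of $F_l$, and $q$ is a unit. For the same reason, the non-zero right ideal $\{b\in B_l:xb\in\delta_gB_l\}$ is two-sided. By lemma 3.1.2 (i) it contains a non-zero $u\in B$.

Write $xu=\delta_gb$, with $0\ne b\in B_l$. This element of $R_l$ is ad-finite, since $u$ is ad-finite and $x$ commutes with $\mathfrak g_K$. Its image $u'=e(g)b$ in $R_1=B_1$ is non-zero, and lies in $B$ by lemma 3.1.2 (iii). Then
$$e(g^{-1})\,Bu'B=BbB\subset B_l,$$
so that $g\in N_l\subset H_k$.

It follows that the image $z$ of $\epsilon$ in $Q_k$ lies in $F_k$. It is an idempotent commuting with $B$. The left ideal $\{b\in B_k:bz=0\}$ is stable under right multiplication by $B$, and so is two-sided by the remark following lemma 2.2.1. If $z\ne1$, this ideal is non-zero, since it contains $s(1-z)$ for a suitable $s\in S$. It then contains a regular element, and so $z=0$. This proves the claim.

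By the claim, $Q_l\to Q_k$ factors through a single simple factor $F'$ of $Q_l$. Both $\mathcal D_l\to F$ and $\mathcal D_l\to F_1$ therefore factor through $F'$, and (0.4) gives
$$\rho_P(\mathcal M_k)=\rho_{F'}(\mathcal M_l)=\rho_{F_1}(\mathcal M_1).\qquad∎$$

## 4. Strongly admissible representations

**(4.1)** Let $G$ be a locally $L$-analytic group whose Lie algebra $\mathfrak g$ is semi-simple. Let $V$ be an admissible representation of $G$ that is killed by an ideal of finite codimension in the centre of $U(K\otimes_L\mathfrak g)$.

For a simple ideal $\mathfrak s$ of $\mathfrak g$, let $V_{\mathfrak s}$ be the space of vectors that lie in a finite dimensional $\mathfrak s$-invariant subspace. Our hypothesis allows only finitely many simple $\mathfrak s$-modules to occur in it. By Weyl's theorem, $V_{\mathfrak s}$ is the subspace killed by the intersection of their annihilators. So it is closed, and it is an admissible representation of any open subgroup that normalises $\mathfrak s$.

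**Theorem 4.1.1.** *In this situation, $V$ is strongly admissible if and only if $V_{\mathfrak s}$ is strongly admissible for every simple ideal $\mathfrak s$ of $\mathfrak g$.*

*Proof.* The condition is clearly necessary. For the converse, we may assume by (0.3) that $L=\mathbb Q_p$, which does not change the simple ideals of $\mathfrak g$, and that $\mathfrak g_K$ is split.

The module $M=V'$ is killed by an ideal $\mathfrak m$ of finite codimension in $\mathfrak Z$. Only finitely many weights $\lambda$ have an infinitesimal character that vanishes on $\mathfrak m$. Enlarge $K$ so that they are all rational, and take $\mathcal L$ so small that (3.1) applies to each of them.

Duflo's theorem states that a prime ideal of $U$ with such an infinitesimal character is the annihilator of one of the modules $\mathsf L(\lambda)$. (See [Du], and [BG] for arbitrary algebraically closed fields of characteristic zero. The statement over $K$ follows by lifting the prime to an algebraic closure.) Thus $U$ has only finitely many primes $J$ containing $\mathfrak m$.

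Let $P$ be a prime of $\mathcal D_k$ containing $\mathfrak m$. Since $\mathcal D_kI=I\mathcal D_k$ for every ideal $I$ of $U$, the ideal $J=P\cap U$ is prime. We bound $\rho_P(\mathcal M_k)$ in terms of $J$ alone.

If $J$ satisfies $(*)$, theorem 3.3.1 provides the bound.

If $(*)$ fails for the simple ideal $\mathfrak s$, then $M/\overline{JM}$ is dual to a closed subrepresentation of $V_{\mathfrak s}$. It is therefore generated by some finite number $n_J$ of elements. The submodule $JM_{k+1}$ of $M_{k+1}$ is closed, so these elements generate $M_{k+1}/JM_{k+1}$. Hence $\rho_P(\mathcal M_k)\le n_J$.

Apply Stafford's theorem (0.4) to the ring $\mathcal D_k/\mathcal D_k\mathfrak m$, whose Krull dimension is at most $d+1$. We find that $\mathcal M_k$, and with it $M_k$, is generated by a number of elements independent of $k$. By theorem 1.1.1, $M$ is finitely generated. ∎

**Corollary 4.1.2.** *Let $H$ be a compact open subgroup of the group of $L$-points of a connected algebraic group with simple Lie algebra $\mathfrak g$. Let $\chi$ be a $K$-valued character of the centre of $U(K\otimes_L\mathfrak g)$ that occurs in no finite dimensional representation, and put $D_\chi=D(H)/D(H)\ker\chi$.*

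*Then a $D_\chi$-module is coadmissible if and only if it is finitely presented. In particular, $D_\chi$ is left coherent, and its closed left ideals are finitely generated.*

*Proof.* If $V$ is dual to a coadmissible $D_\chi$-module $M$, then $V_{\mathfrak g}=0$. So $M$ is finitely generated, by theorem 4.1.1. The same argument applies to the kernel of a surjection $D_\chi^n\to M$, and so $M$ is finitely presented.

Conversely, over any Fréchet–Stein algebra, finitely presented modules, finitely generated left ideals and closed left ideals are all coadmissible. ∎

**(4.2)** We turn to representations of finite length. The next two lemmas adapt arguments of Dospinescu and Schraen [DS], who prove the first of them for admissible representations when $K$ is finite over $\mathbb Q_p$.

**Lemma 4.2.1.** *Let $G$ be a locally $L$-analytic group whose centre $Z$ is topologically finitely generated. Every continuous equivariant endomorphism of an irreducible essentially admissible representation of $G$ is algebraic over $K$. Every essentially admissible representation of $G$ of finite length is admissible.*

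*Proof.* We use the following version of Quillen's lemma, due to Ardakov and Wadsley [AW, cor. 8.6]. Let $A$ be a $K$-Banach algebra whose unit ball reduces modulo a uniformiser to a polynomial ring in finitely many variables over the residue field. Let $\phi$ be an endomorphism of a non-zero finitely generated $A$-module, and suppose that all non-zero elements of $K[\phi]$ act invertibly. Then $\phi$ is algebraic over $K$.

Let $V$ be irreducible and essentially admissible. Its endomorphisms form a division algebra [Em, prop. 6.4.11]. Form $H$, $U_k$ and $D_k$ as in (2.1), regarding $G$ as a group over $\mathbb Q_p$.

Exhaust $\hat Z$ by affinoids with dense restriction maps. This presents $\mathcal C^{\mathrm{an}}(\hat Z,K)\hat\otimes_KD(H)$ as a limit, with dense transition maps, of Banach algebras $A_k$. Each $A_k$ is a quotient of $T_k\hat\otimes_KD_k$ for some Tate algebra $T_k$.

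By [Em, prop. 1.2.9, thm. 1.2.11], the completed base change of $V'$ to $A_k$ is finitely generated, and it is non-zero for large $k$. It is thus a finitely generated $T_k\hat\otimes_KU_k$-module on which our division algebra acts by endomorphisms. Quillen's lemma gives the first assertion.

Now let $V$ have finite length. Each member of a finite set of topological generators of $Z$ acts algebraically on every irreducible subquotient of $V$, and so on $V$. By density, $\mathcal C^{\mathrm{an}}(\hat Z,K)$ acts on $V$ through a finite dimensional quotient. Hence $V$ is admissible, by [Em, prop. 6.4.13]. ∎

**Lemma 4.2.2.** *An irreducible admissible representation $V$ of $G$ has finite length over any open normal subgroup $G^+$ of finite index.*

*Proof.* Let $g_1,\dots,g_t$ represent $G/G^+$. Write $M=V'=\varprojlim M_k$, using a compact open subgroup of $G^+$, and fix $k$ with $M_k\ne0$.

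If $N$ is a proper closed $G^+$-submodule of $M$, then $\bigcap_ig_iN=0$. By flatness, $(g_iN)_k\ne M_k$ for some $i$.

Suppose that a chain of such submodules had dense union. Since $M_k$ is Noetherian and its submodules are closed, some member $N$ of the chain would satisfy $(g_iN)_k=M_k$ for all $i$, which is impossible. Zorn's lemma therefore provides a maximal such $N$. Then $M$ embeds in $\bigoplus_iM/g_iN$, which has finite length. ∎

**Theorem 4.2.3.** *Let $G$ be the group of $L$-points of a connected reductive group over $L$. Every essentially admissible locally analytic representation $V$ of $G$ of finite length is strongly admissible. Thus, for each compact open subgroup $H$ of $G$, there is a closed $H$-equivariant embedding $V\to\mathcal C^{\mathrm{la}}(H,K)^n$ for some $n$.*

*Proof.* By lemma 4.2.1, $V$ is admissible. By (0.3) and restriction of scalars, we may assume that $L=\mathbb Q_p$ and that $K$ splits the group.

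Let $T$ be the group of points of the connected centre. Let $G_1,\dots,G_s$ be the groups of points of the $\mathbb Q_p$-simple factors of the simply connected cover of the derived group, and let $\mathfrak g_i$ be their Lie algebras. The map $T\times\prod G_i\to G$ has finite kernel, and its image is open, normal and of finite index. By lemma 4.2.2 and (0.2), we may thus assume that $G=T\times\prod G_i$ and that $V$ is irreducible.

By lemma 4.2.1, both $T$ and the centre of the enveloping algebra act on $V$ through finite dimensional algebras. Each $V_{\mathfrak g_i}$ is closed and $G$-invariant, and so is either $0$ or $V$. Let $\Gamma$ be the product of those $G_i$ for which it is $V$, and let $G'$ be the product of the others.

As a module over $\operatorname{Lie}\Gamma$, the space $V$ is the direct sum of finitely many closed $G$-invariant isotypic components, and so it is isotypic, say of type $W$. By simple connectedness, $W$ is an algebraic representation of $\Gamma$. Thus
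$$V\cong W\otimes_KV_0,\qquad V_0=\operatorname{Hom}_{\operatorname{Lie}\Gamma}(W,V).$$
Here $V_0$ is irreducible and admissible [Em, props. 6.1.4, 6.1.5], and $\Gamma$ acts smoothly on it [Em, cor. 4.1.7]. By (0.2) we may replace $V$ by $V_0$.

We now have $V=\varinjlim_CV^C$ topologically, where $C$ runs over the compact open subgroups of $\Gamma$, and the Hecke algebra $\mathcal H(\Gamma)$ acts by continuous operators [Em, cor. 7.1.4, prop. 7.1.6].

Each $V^C$ is admissible for $T\times G'$. It is also admissible for $G'$, because $T$ acts through a finite dimensional algebra [ST2, lem. 3.8]. It has no non-zero $\mathfrak g_i$-finite vector for any factor $G_i$ of $G'$. So theorem 4.1.1 shows that *each $V^C$ is strongly admissible for $G'$.*

It remains to take account of $\Gamma$. By Bernstein's theorem [Be], each Hecke algebra $\mathcal H(\Gamma,C)$ is a finite module over a finitely generated subalgebra of the Bernstein centre. (This statement descends from $\mathbb C$ to $\mathbb Q$, and so holds over $K$.) The Bernstein centre acts on $V$ by continuous $G$-endomorphisms, which are algebraic by lemma 4.2.1. Hence $\mathcal H(\Gamma,C)$ acts on $V^C$ through a finite dimensional quotient.

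Any non-zero vector of $V$ therefore generates an admissible smooth representation of $\Gamma$. Being finitely generated, this has finite length [Be], and so it contains an irreducible representation $\pi$. The $\pi$-isotypic part of $V$ is the subspace killed by the annihilator of $\pi$ in $\mathcal H(\Gamma)$. It is closed and $G$-invariant, and so equals $V$.

After a finite extension of $K$, the representation $\pi$ becomes a finite sum of absolutely irreducible representations. Then $V$ becomes a finite sum of representations of the form $\sigma\otimes_K\epsilon V$. Here $\sigma$ is an absolutely irreducible smooth representation of $\Gamma$, and $\epsilon\in\mathcal H(\Gamma)$ acts as an idempotent of rank one on $\sigma$ and as zero on the constituents not isomorphic to $\sigma$. This decomposition is given on each $V^C$ by Hecke operators, and so is topological.

The space $\epsilon V$ is closed in some $V^C$, and so is strongly admissible for $G'$. The representation $\sigma$ is strongly admissible for $\Gamma$, by the theorem of [ST1, §2] on smooth representations of finite length.

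Choose finitely many functionals on each of $\sigma$ and $\epsilon V$ whose translates separate points, under compact open subgroups of $\Gamma$ and of $G'$ respectively. Their tensor products are continuous on $\sigma\otimes_K\epsilon V$, and their translates under the product of the two subgroups separate its points. By (0.2), $V$ is strongly admissible. ∎

**(4.3)** We end with two examples, in both of which $L=\mathbb Q_p$.

The hypothesis on the centre of the enveloping algebra cannot be omitted from theorem 4.1.1. Take $H$ as in (2.3), with $\mathfrak g$ simple, and let $\Omega$ be the Casimir element. Choose $c_i\in K\setminus\mathbb Q$ with $|c_i|\to\infty$, and put
$$M=\prod_{i\ge1}\bigl(D(H)/(\Omega-c_i)\bigr)^{\oplus i}.$$
For fixed $k$, almost all the $\Omega-c_i$ are units in $D_k$, so $M$ is coadmissible. Its dual has no non-zero $\mathfrak g$-finite vector, since $\Omega$ has rational eigenvalues on finite dimensional modules.

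For fixed $i$ and large $k$, the leading term of $\Omega-c_i$ in $U_k$ has degree two, and so $D_k/(\Omega-c_i)$ is a non-zero Noetherian ring. Hence $M$ needs at least $i$ generators, for every $i$.

Nor does theorem 4.2.3 hold for all locally analytic groups. Let $\tau_i=K\otimes_{\mathbb Q}\mathbb Q(\zeta_{p^i})$, with $1\in\mathbb Z_p$ acting by $\zeta_{p^i}$. The smooth representation $V=\bigoplus_i\tau_i^{\oplus i}$ of $\mathbb Z_p$ is admissible. It is not strongly admissible, because its multiplicities are unbounded.

Let $\Delta$ be the union over $j$ of the groups $\mathrm{GL}(\bigoplus_{i\le j}\tau_i^{\oplus i})$, each acting trivially on the remaining summands, and give $\Delta$ the discrete topology. It is normalised by $\mathbb Z_p$, and each of its elements is centralised by an open subgroup of $\mathbb Z_p$. Thus $\Delta\rtimes\mathbb Z_p$ is a locally $\mathbb Q_p$-analytic group, and $V$ is an irreducible admissible representation of it that is not strongly admissible.
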